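# Truncated hypergeometric sums, complex multiplication and congruences modulo $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For rational $\alpha,\beta\in(0,1)$ let $S_p(\alpha,\beta;z)=\sum_{k=0}^{p-1}\binom{-\alpha}k\binom{-\beta}kz^k$. We show that, at every good prime, this sum is congruent modulo $p^2$ to a matrix entry of the Verschiebung of an abelian variety. The variety has complex multiplication exactly when the sum and all its conjugates vanish modulo $p$ for a positive density of primes. In that case we obtain congruences modulo $p^2$ with Weil numbers. No modular parametrization is needed. As an application we decide, at all good primes, the 28 conjectures in Z.-H. Sun's paper on generalized Legendre polynomials. Twenty-five hold as stated, and three need a correction of sign.

## 1. Introduction

Let $\alpha,\beta\in(0,1)$ be rational numbers with least common denominator $N$. For a prime $p$ put
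$$S_p(\alpha,\beta;z)=\sum_{k=0}^{p-1}\binom{-\alpha}k\binom{-\beta}kz^k.\tag{1.1}$$
This is a truncation of $F(\alpha,\beta;z)={}_2F_1(\alpha,\beta;1;z)$. We call $p$ *good* if $p\nmid 2N$ and $z(1-z)$ is a $p$-adic unit. For $(j,N)=1$ let $\alpha_j,\beta_j$ be the fractional parts of $j\alpha,j\beta$. We call the sums $S_p(\alpha_j,\beta_j;z)$ the *conjugates* of (1.1).

For $\alpha+\beta=1$, (1.1) is the generalized Legendre polynomial of Z.-H. Sun [S1], who used it to extend the congruences of Rodriguez-Villegas and Mortenson [M]. Sun also posed 28 conjectures on (1.1), numbered 4.1–4.23 and 5.1–5.5. A typical one asserts that
$$\sum_{k=0}^{p-1}\binom{-\frac16}k\binom{-\frac13}k(-4)^k\equiv\begin{cases}\left(\frac x3\right)\left(2x-\frac p{2x}\right)\pmod{p^2}&\text{if }p=x^2+15y^2,\\ -\left(\frac x3\right)\left(10x-\frac p{2x}\right)\pmod{p^2}&\text{if }p=5x^2+3y^2,\\ 0\pmod p&\text{if }\left(\frac p{15}\right)=-1.\end{cases}\tag{1.2}$$

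The link between such congruences and complex multiplication (CM) goes back to Coster and Van Hamme [CV]; see also [CD] and [KL]. The closest earlier result is due to Beukers [B]. Using modular forms of weight one, he treated $(\alpha,\beta)=(\frac12,\frac12)$ and $(\frac13,\frac23)$ at primes that split in the CM field. He noted that his method does not reach inert primes. Sun and Ye [SY] applied the method to ${}_3F_2$ sums, and Mao and Pan [MP] found $p$-adic versions of many classical hypergeometric identities. Some individual cases below can also be obtained from these works.

Here we allow arbitrary $\alpha,\beta$ and every good prime. In Section 2 we attach to (1.1) an abelian variety $J_z$, and we find (1.1) modulo $p^2$ in the matrix of its Verschiebung. In Section 3 we deduce the following.

**Main Theorem.** *Let $z\in\mathbb Q\setminus\{0,1\}$. Then $J_z$ has CM if and only if all conjugates of $S_p(\alpha,\beta;z)$ vanish modulo $p$ for a set of primes of positive upper density.*

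*Suppose that this holds. Let $p$ be any good prime, let $f$ be its order modulo $N$, and put*
$$\Pi_p=\prod_{i=0}^{f-1}S_p(\alpha_{p^i},\beta_{p^i};z).$$
*Then either $\Pi_p\equiv0\pmod p$, or*
$$\Pi_p\equiv u\pmod{p^2}\tag{1.3}$$
*for an eigenvalue $u$ of the Frobenius of $J_z$ over $\mathbb F_{p^f}$.*

Thus the last line of a statement like (1.2) already forces congruences modulo $p^2$ at the remaining primes.

In Sections 4–6 we determine the exact values, including signs, for all the sums in Sun's conjectures. Conjectures 4.2, 4.14 and 5.5 are false as printed, and we prove corrected forms. The other 25 hold at all good primes. In Conjectures 4.1 and 4.3 the signs of $x,y$ were left open, and we determine them. We do not prove that (1.3) by itself characterizes CM.

Throughout, $\mathbb Z_p$ is the ring of $p$-adic integers, $\langle a\rangle_p$ is the least nonnegative residue of $a$, and $P_n$ is the Legendre polynomial. We fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\overline{\mathbb Q}_p$, and CM always means CM over $\overline{\mathbb Q}$. Numbered conjectures are those of [S1].

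## 2. General congruences for $S_p(\alpha,\beta;z)\pmod{p^2}$

Put $v=z/x$. Let $C_z$ be the smooth projective model of
$$U_z:\quad y^N=(1-x)^{N\alpha}(1-v)^{N\beta},\qquad x\ne0,1,z.$$
It has good reduction at good primes. For $(j,N)=1$ let $H_j\subset H^1_{dR}(U_z)$ consist of the classes of forms $r(x)y^{-j}dx$, and put
$$\omega_j=(1-x)^{[j\alpha]}(1-v)^{[j\beta]}y^{-j}\frac{dx}x=(1-x)^{-\alpha_j}(1-v)^{-\beta_j}\frac{dx}x.$$

The exponents of $y^{-j}$ at $0,1,z,\infty$ are not integers. Hence $H_j$ has dimension $2$ and lies in $H^1_{dR}(C_z)$. The sum of the $H_j$ is $H^1_{dR}(J_z)$ for a factor $J_z$ of the Jacobian. This factor is defined over $\mathbb Q(z)$, has dimension $\varphi(N)$, and carries an action of $\mathbb Q(\zeta_N)$. Every $\omega_j$ is holomorphic, so it spans the holomorphic part of $H_j$.

Let $\theta=z\,d/dz$ act through the Gauss–Manin connection. One period of $\omega_j$ is $2\pi iF(\alpha_j,\beta_j;z)$, and
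$$\theta^2\omega_j=z(\theta+\alpha_j)(\theta+\beta_j)\omega_j.\tag{2.1}$$
This equation is irreducible and its Wronskian does not vanish for $z\ne0,1$. So $\omega_j,\theta\omega_j$ is a basis of $H_j$.

For $z\in\mathbb Z_p$ and $p$ good, let $\mathrm{Fr}$ be the Frobenius of the reduction. Let $V=p(\mathrm{Fr}^*)^{-1}$ be the Verschiebung on $H^1_{dR}(C_z/\mathbb Q_p)$.

Let $R$ be the ring of series $\sum c_nT^n$ with $c_n\to0$, $c_0\in\mathbb Z_p$, $c_1\in p\mathbb Z_p$, and $c_n\in p^2\mathbb Z_p$ for $n\ge2$. Write $D_X=X\,\partial/\partial X$.

**Lemma 2.1.** *Let $p\nmid2N$, $r=\langle-\alpha\rangle_p$, $\alpha'=(\alpha+r)/p$, $X=x^p$ and $\rho(x)=(1-x)^p/(1-X)$. Then*
$$(1-x)^r\rho(x)^{-\alpha'}(1-X)^{-\alpha'}=\sum_{k=0}^{p-1}x^kg_k(D_X)(1-X)^{-\alpha'},\tag{2.2}$$
*where $g_k=\sum_{n\ge0}\frac{p^n}{n!}g_{k,n}$ with $g_{k,n}\in\mathbb Z_p[T]$ of degree at most $n$. Moreover $g_k\in R$ and $g_k(0)=(-1)^k\binom{-\alpha}k$.*

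*Proof.* Write $\rho=1+p\,e(x)/(1-X)$, where $e\in\mathbb Z[x]$ has degree $p-1$. Then
$$(1-x)^r\rho^{-\alpha'}=\sum_{n\ge0}p^n\binom{-\alpha'}n\frac{(1-x)^re(x)^n}{(1-X)^n}.$$
The numerator of the last fraction has degree less than $p(n+1)$. Put $\xi=X/(1-X)$, so that $1/(1-X)=1+\xi$. The fraction is then an integral combination of the $x^k\xi^i$ with $k<p$ and $i\le n$. For $i\le n$,
$$\binom{-\alpha'}n\xi^i(1-X)^{-\alpha'}=\frac{(-1)^n(\alpha'+i)_{n-i}}{n!}D_X(D_X-1)\cdots(D_X-i+1)(1-X)^{-\alpha'}.$$
This gives (2.2). As $p$ is odd, $p^n/n!\in p^2\mathbb Z_p$ for $n\ge2$, so $g_k\in R$.

In $\mathbb Z_p[[x]]$ the left side of (2.2) equals $(1-x)^{-\alpha}$. Comparing coefficients of $x^k$ for $k<p$ gives $g_k(0)$. ∎

**Theorem 2.1.** *Let $z\in\mathbb Z_p$, let $p$ be good, and let $pj'\equiv j\pmod N$. Then*
$$V\omega_j=a_j\,\omega_{j'}+b_j\,\theta\omega_{j'},\qquad a_j\equiv S_p(\alpha_j,\beta_j;z)\pmod{p^2},\qquad b_j\in p\mathbb Z_p.$$
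*Also $V\theta\omega_j\in\mathbb Z_p\,\omega_{j'}+p\mathbb Z_p\,\theta\omega_{j'}$.*

*Proof.* The pairs $(\alpha,\beta)$ and $(\alpha_j,\beta_j)$ give isomorphic curves, so we may take $j=1$. Define $s,\beta',h_k$ from $\beta$ in the way that $r,\alpha',g_k$ were defined from $\alpha$. Then $(\alpha',\beta')=(\alpha_{j'},\beta_{j'})$.

We compute in Monsky–Washnitzer cohomology [P]. Let $X,Y$ be the coordinates on $U_{z^p}$ and put $W=z^p/X$. Frobenius lifts to the map $\phi:U_z\to U_{z^p}$ of weak completions given by
$$X=x^p,\qquad W=v^p,\qquad Y=y^p\rho(x)^{-\alpha}\rho(v)^{-\beta}.$$
The operator $V$ is induced by the trace $\phi_*$. The trace sends $x^i\phi^*(g)\,dx/x$ to $X^{i/p}g\,dX/X$ if $p\mid i$, and to $0$ otherwise.

On $U_{z^p}$ write $\omega_{j'}=\Omega\,dX/X$, with $\Omega=(1-X)^{-\alpha'}(1-W)^{-\beta'}$. By the definition of $\phi$ and Lemma 2.1,
$$y^{-1}=(1-x)^r\rho(x)^{-\alpha'}(1-v)^s\rho(v)^{-\beta'}\phi^*\Omega=\sum_{k,l=0}^{p-1}x^kv^l\,\phi^*\big(g_k(D_X)h_l(D_W)\Omega\big).$$
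Since $x^kv^l=z^lx^{k-l}$, only the terms with $k=l$ survive the trace. Thus
$$\phi_*\omega_1=\sum_{k=0}^{p-1}z^k\,g_k(D_X)h_k(D_W)\Omega\,\frac{dX}X.\tag{2.3}$$

For a function $g(X,W)$ we have $dg=(D_X-D_W)g\,dX/X$, and $\theta$ acts on $g\,dX/X$ as $D_W$. So modulo exact forms we may replace both $D_X$ and $D_W$ in (2.3) by $\theta$. The primitives involved are overconvergent, because the terms with poles of order $n$ carry a power of $p$ that grows linearly in $n$.

The cohomology groups of $U_{z^p}$ and $U_z$ are identified by the Taylor series $e^{\delta\theta}$, where $\delta=\log z^{p-1}\in p\mathbb Z_p$. Hence
$$V\omega_1=c(\theta)\,\omega_{j'},\qquad c(T)=e^{\delta T}\sum_{k=0}^{p-1}z^kg_k(T)h_k(T)\in R.\tag{2.4}$$
Lemma 2.1 gives $c(0)=S_p(\alpha,\beta;z)$. Since $1-z$ is a unit, (2.1) shows that every $\theta^n\omega_{j'}$ lies in $\mathbb Z_p\omega_{j'}+\mathbb Z_p\theta\omega_{j'}$. The assertions on $a_1$ and $b_1$ now follow from the definition of $R$.

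For $\theta\omega_1$ the same computation multiplies the $k$th term of $c(T)$ by $k+pT$, which lies in $R$. This gives the last assertion. ∎

**Corollary 2.1.** *Let $f$ be the order of $p$ modulo $N$. The characteristic polynomial of $V^f$ on $H_j$ is congruent modulo $p$ to*
$$T\Big(T-\prod_{i=0}^{f-1}S_p(\alpha_{jp^i},\beta_{jp^i};z)\Big).$$

*Proof.* Modulo $p$ the matrices in Theorem 2.1 are triangular, with diagonal $(a_j,0)$. ∎

**Remark 2.1.** Computing Frobenius by means of the trace is Dwork's method [Dw]; compare the Cartier operator in [BV]. Roberts and Rodriguez Villegas [RR] proposed that supercongruences come from splittings of Hodge structures, and the next section follows that principle.

## 3. Congruences for $S_p(\alpha,\beta;z)$ at CM points

Suppose that $J_z$ has CM. Let $L$ be the commutant of $\mathbb Q(\zeta_N)$ in $\operatorname{End}(J_z)\otimes\mathbb Q$. It is the centralizer in $M_2(\mathbb Q(\zeta_N))$ of the Mumford–Tate torus, and it preserves the line spanned by $\omega_1$. So $L$ is a quadratic étale algebra over $\mathbb Q(\zeta_N)$.

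It follows that $L$ has two distinct eigenlines in each $H_j$. They are spanned by $\omega_j$ and by
$$\eta_j=\theta\omega_j+\lambda_j\omega_j\qquad(\lambda_j\in\overline{\mathbb Q}),$$
and $\eta_j$ has Hodge type $(0,1)$.

**Theorem 3.1.** *Let $z\in\mathbb Z_p$ be algebraic and let $p$ be good. Suppose that $J_z$ has CM and $\Pi_p\not\equiv0\pmod p$. Then $b_j=0$ whenever $j$ is a power of $p$. Moreover $\Pi_p\equiv u\pmod{p^2}$, where $u$ is the unit eigenvalue of $V^f$ on $H_1$.*

*Proof.* Let $j$ be a power of $p$. By Corollary 2.1, $V^f$ has one unit and one non-unit eigenvalue on $H_j$. So all its powers have the same two eigenlines.

Some power commutes with $L$, because the reductions of the elements of $L$ are defined over a finite field. Hence $\omega_j$ is an eigenvector of $V^f$. By Theorem 2.1 its eigenvalue is congruent to $\Pi_p$ modulo $p$, so it is the unit eigenvalue.

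As $V$ carries unit eigenlines to unit eigenlines, $b_j=0$. Therefore $u=\prod_{i<f}a_{p^i}\equiv\Pi_p\pmod{p^2}$. ∎

**Theorem 3.2.** *Let $z\in\mathbb Q\setminus\{0,1\}$. Then $J_z$ has CM if and only if the primes at which all conjugates of $S_p(\alpha,\beta;z)$ vanish modulo $p$ have positive upper density.*

*Proof.* Suppose that $J_z$ has CM. Choose a Galois number field $M$ over which all elements and characters of $L$ are defined. Let $p$ be a good prime, unramified in $M$, whose Frobenius element is complex conjugation.

Then $\mathrm{Fr}$ and the complex conjugation of $J_z(\mathbb C)$ induce the same automorphism of $L$. The latter map exchanges $H^{1,0}$ and $H^{0,1}$. So this automorphism exchanges the characters of $L$ that occur on these two spaces. Hence $V\omega_j$ is a multiple of $\eta_{j'}$, and Theorem 2.1 gives
$$S_p(\alpha_j,\beta_j;z)\equiv\lambda_{j'}b_j\pmod{p^2}.\tag{3.1}$$
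Since $p\mid b_j$, all conjugates vanish modulo $p$ for all large primes of this kind. These primes have positive density.

Conversely, suppose that all conjugates vanish modulo a good prime $p$. Then $V^2\equiv0\pmod p$ by Theorem 2.1, so $J_z$ is supersingular at $p$. Hence $\mathrm{Fr}^m$ is a scalar, for some $m$ depending only on $N$.

Let $G$ be the Zariski closure of the $\ell$-adic Galois image of $J_z$. It is reductive [F]. If the primes in question have positive upper density, then Chebotarev's theorem [Se] gives a whole component $gG^0$ on which $m$th powers are scalars.

Suppose that the derived group of $G^0$ is nontrivial. Then the semisimple element $g$ centralizes a nontrivial torus in it [St]. For $t$ in this torus, $(gt)^m=g^mt^m$, so $t^m$ is a scalar of determinant $1$. This is impossible for a nontrivial torus. So $G^0$ is a torus, and $J_z$ has CM by Faltings' theorem [F]. ∎

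The eigenvalues of $V^f$ are Frobenius eigenvalues of $J_z$ over $\mathbb F_{p^f}$. So Theorems 3.1 and 3.2 give the Main Theorem.

We now turn to the pairs that occur in Sun's conjectures. For $\nu\in\{\frac13,\frac14,\frac16\}$ attach a number $w$ to $z$ as follows:
$$\begin{array}{c|c|c|c|c}(\alpha,\beta)&(\frac\nu2,\frac{1-\nu}2)&(\frac\nu2,\frac{1+\nu}2),\ (\frac{1-\nu}2,1-\frac\nu2)&(\nu,\frac12)&(\nu,\nu)\\ \hline w&z&\frac z{z-1}&\frac{z^2}{4(z-1)}&\frac{-4z}{(1-z)^2}\end{array}\tag{3.2}$$
Write $w=4s(1-s)$. By the transformations of Pfaff and Gauss, $F(\alpha,\beta;z)$ is a rational power of $1-z$ times
$$F(\tfrac\nu2,\tfrac{1-\nu}2;w)=F(\nu,1-\nu;s).$$
For $\nu=\frac13,\frac14,\frac16$ respectively, this is a period of the elliptic curve
$$E:\quad y^2+xy+\tfrac s{27}y=x^3,\qquad y^2=x^3+x^2+\tfrac s4x,\qquad y^2+xy=x^3-\tfrac s{432}.$$

**Lemma 3.1.** *For the pairs (3.2) and $z\ne0,1$, the variety $J_z$ is geometrically isogenous to $E^{\varphi(N)}$.*

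*Proof.* Pass to a finite cover of the curve $z\neq0,1$ on which $s$ and $(1-z)^{1/24}$ are defined. There the complex local systems $H_1$ and $H^1(E)$ are isomorphic and irreducible. So $H^1(J_z,\mathbb Q)\cong H^1(E,\mathbb Q)\otimes\mathbb Q(\zeta_N)$ as local systems.

By the theorem of the fixed part [De], $H^1(J_z,\mathbb Q)$ is the tensor product of $H^1(E,\mathbb Q)$ with a constant Hodge structure of weight $0$. Only the types $(1,0)$ and $(0,1)$ occur in the product, so the constant factor has type $(0,0)$. This gives the isogeny on every fibre. ∎

**Theorem 3.3.** *Let $(\alpha,\beta)$ be as in (3.2), let $z\in\mathbb Q$, and let $p$ be good. Suppose that $E$ has CM by the field $K$, and write $S=S_p(\alpha,\beta;z)$.*

(i) *If $p$ does not split in $K$, then $S\equiv0\pmod p$.*

(ii) *Let $N\in\{3,4,6\}$. Put $\kappa=1$ if $p\equiv1\pmod N$, and $\kappa=|1-z|^{1-\alpha-\beta}$ otherwise. Suppose that $4p=d_1x^2+d_2y^2$ in integers, with $d_1,d_2>0$, $K=\mathbb Q(\sqrt{-d_1d_2})$ and $p\nmid d_1x$. If $r\in\mathbb Q$ and $r^2d_1=\kappa^2$, then*
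$$S\equiv rd_1x\pmod p\quad\Longrightarrow\quad S\equiv r\Big(d_1x-\frac px\Big)\pmod{p^2}.$$

*Proof.* (i) The variety $J_z$ is supersingular at $p$. By Corollary 2.1, some conjugate of $S$ vanishes modulo $p$. For the pairs (3.2), every conjugate is $S$ or $S'=S_p(1-\alpha,1-\beta;z)$.

By symmetry we may assume that $e=p-1-\langle-\alpha\rangle_p-\langle-\beta\rangle_p$ is nonnegative. Euler's transformation then gives $S'\equiv(1-z)^eS\pmod p$. So both sums vanish.

(ii) Write $a\sim b$ if $a/b$ is a root of unity. Put $\pi=(x\sqrt{d_1}+y\sqrt{-d_2})/2$. Then $\pi^2$ is an integer of $K$ with norm $p^2$ and trace $d_1x^2-2p$, which is prime to $p$. So $p$ splits in $K$. We choose the sign of $y$ so that $\pi$ is a $p$-adic unit.

Now $J_z$ is ordinary at $p$, and its unit Frobenius eigenvalues are all $\sim\pi$. There are $\varphi(N)$ of them, so by Corollary 2.1 no conjugate of $S$ vanishes modulo $p$. Hence Theorem 3.1 applies. If $p\equiv1\pmod N$, it gives $a_1\sim\pi$.

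If $p\equiv-1\pmod N$, it gives $a_1a_{-1}\sim\pi^2$. Choose $c$ with $c^N=(1-z)^{N(\alpha+\beta)}$, and consider the involution
$$\iota(x,y)=\Big(\frac{z-x}{1-x},\frac cy\Big)$$
of $C_z$. With $\kappa_0=(1-z)/c$ we have $\iota^*\omega_1=\kappa_0\omega_{-1}$ and $\iota^*\omega_{-1}=\kappa_0^{-1}\omega_1$.

Let $\sigma$ be the Frobenius automorphism of the unramified field $\mathbb Q_p(c)$. Applying $V\iota^*=(\iota^\sigma)^*V$ to $\omega_1$ gives $a_1=\kappa_0\,\sigma(\kappa_0)\,a_{-1}$. Since $\kappa_0\sim\sigma(\kappa_0)\sim\kappa$, we get $a_1\sim\kappa\pi$.

In both cases $a_1\sim r\sqrt{d_1}\,\pi$, and both numbers lie in $\mathbb Z_p^\times$. From $\pi+p/\pi=x\sqrt{d_1}$ we obtain
$$\sqrt{d_1}\,\pi\equiv d_1x-\frac px\pmod{p^2}.$$
The hypothesis therefore says that the root of unity $a_1/(r\sqrt{d_1}\,\pi)\in\mathbb Z_p$ is congruent to $1$ modulo $p$. As $p$ is odd, it equals $1$. ∎

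The functions $108/w$, $256/w$ and $1728/w$ are the usual Hauptmoduls for $\Gamma_0(3)^+$, $\Gamma_0(2)^+$ and $SL_2(\mathbb Z)$. Their rational singular values are classical; see [B, Appendix C], [CC], [S3] and [SY]. We need the following cases, in which $E$ has CM by $\mathbb Q(\sqrt{-D})$.

| $\nu$ | $w$, followed by $D$ in brackets |
|---|---|
| $\frac13$ | $1,-\frac9{16},-\frac1{80},-\frac1{3024}$ [3]; $\frac12$ [6]; $-4$ [15]; $-\frac1{16}$ [51]; $-\frac1{1024}$ [123]; $-\frac1{250000}$ [267] |
| $\frac14$ | $\frac{32}{81},-\frac1{48},-\frac1{25920}$ [1]; $1,\frac1{2401}$ [2]; $-\frac{16}9$ [3]; $-\frac14$ [5]; $\frac19$ [6]; $-\frac{256}{3969}$ [7]; $\frac1{81}$ [10] |
| $\frac16$ | $-\frac1{512}$ [19] |

**Corollary 3.1.** *Every assertion "$\equiv0\pmod p$" in the 28 conjectures holds at good primes. In particular, Conjectures 4.7, 4.11, 4.12 and 4.15–4.23 hold.*

*Proof.* Each sum in the conjectures has a pair from (3.2), and its value of $w$ appears in the table. The primes specified are inert in the corresponding field. Apply Theorem 3.3(i). ∎

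**Remark 3.1.** Sun [S2] proved Conjecture 4.20 and several of the other vanishing assertions.

## 4. Congruences for $\sum_{k=0}^{p-1}\binom{-1/6}k\binom{-1/3}kz^k\pmod{p^2}$

**Theorem 4.1.** *Let $z=1-t^2$, where*
$$(d,t)=\Big(2,\frac{\sqrt2}2\Big),\ (5,\sqrt5),\ \Big(17,\frac{\sqrt{17}}4\Big),\ \Big(41,\frac{5\sqrt{41}}{32}\Big)\ \text{or}\ \Big(89,\frac{53\sqrt{89}}{500}\Big).$$
*Put $\varepsilon=-1$ for $d=2$ and $\varepsilon=1$ otherwise. For every good prime $p$,*
$$S_p(\tfrac16,\tfrac13;z)\equiv\begin{cases}-\left(\frac x3\right)\left(x-\frac px\right)\pmod{p^2}&\text{if }4p=x^2+3dy^2,\\ \varepsilon\left(\frac x3\right)\frac t{\sqrt d}\left(dx-\frac px\right)\pmod{p^2}&\text{if }4p=dx^2+3y^2.\end{cases}$$
*Hence Conjectures 4.5, 4.6 and 4.8–4.10 hold.*

*Proof.* By Theorem 3.3(ii) it is enough to work modulo $p$. Put $h=P_{[p/3]}(t)$. By [S2, Theorem 2.2 and Lemmas 2.2–2.3],
$$S_p(\tfrac16,\tfrac13;1-t^2)\equiv\begin{cases}h\pmod p&\text{if }p\equiv1\pmod3,\\ t^ph\pmod p&\text{if }p\equiv2\pmod3.\end{cases}\tag{4.1}$$
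The curve $E_t:Y^2+XY+\frac{1-t}{54}Y=X^3$ has Hasse invariant $h$, and $Q_t=(0,0)$ is a point of order $3$ on it. Its endomorphism ring is the maximal order $\mathcal O$ of $\mathbb Q(\sqrt{-3d})$. We embed $\mathcal O$ in $\overline{\mathbb Q}$ through its action on the invariant differential.

Suppose that $4p=x^2+3dy^2$. Then $p\equiv1\pmod3$ and $t\in\mathbb Z_p$. The trace of Frobenius is $\pm x$, and it is congruent to $p+1$ modulo $3$. So $h\equiv-\left(\frac x3\right)x\pmod p$.

Suppose that $4p=dx^2+3y^2$. Then $p\equiv2\pmod3$ and $t^p\equiv-t$. By Vélu's formulas there is an isogeny $\mu:E_t\to E_{-t}$ with kernel $\langle Q_t\rangle$ and with $\mu(E_t[3])=\langle Q_{-t}\rangle$. It multiplies the invariant differential by a number $c$ with $c^2=-3$.

Modulo $p$, Frobenius maps $E_t$ to $E_{-t}$ and $Q_t$ to $Q_{-t}$. Its dual therefore maps $Q_{-t}$ to $pQ_t=-Q_t$. Let $\gamma$ be $\mu$ followed by this dual. The reduction is ordinary, so $\gamma\in\mathcal O$.

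The action of $\gamma$ on $E_t[3]$ is $\mu$ followed by $Q_{-t}\mapsto-Q_t$, which does not depend on $p$. So the class of $\gamma$ modulo $3\mathcal O$ does not depend on $p$. As $\gamma$ has norm $3p$, we can choose the signs of $x,y$ so that
$$\gamma=\tfrac12\big(3y+x\sqrt{-3d}\big).$$
With this choice, $\left(\frac x3\right)$ does not depend on $p$.

The action on differentials gives $\gamma\equiv ch\not\equiv0$. Hence $\bar\gamma\equiv0$, and $ch\equiv\gamma-\bar\gamma=x\sqrt{-3d}$. By (4.1),
$$S_p(\tfrac16,\tfrac13;z)\equiv-th\equiv\pm\Big(\frac x3\Big)t\sqrt d\,x\pmod p,$$
with a sign that depends only on $d$. One prime for each $d$ now fixes the sign:
$$\begin{array}{c|ccccc}d&2&5&17&41&89\\ \hline (p,x)&(5,2)&(17,2)&(5,1)&(11,1)&(23,1)\\ -th\bmod p&2&7&3&4&15\end{array}$$
In each column the sign is $\varepsilon$. ∎

**Remark 4.1.** Modulo $p$, the first line is due to Sun [S2, S3]. The second line for $d=17,41,89$ was conjectured in [S2, Conjectures 4.3–4.5].

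## 5. Congruences for $\sum_{k=0}^{p-1}\binom{-\nu}k\binom{-1/2}kz^k\pmod{p^2}$

Let $n=\langle-\nu\rangle_p$. Then $S_p(\nu,\frac12;z)\equiv F(-n,\frac12;z)\pmod p$, and the classical transformations of this polynomial give
$$S_p(\nu,\tfrac12;z)\equiv\big(\sqrt{1-z}\big)^{n}P_n\Big(\frac{2-z}{2\sqrt{1-z}}\Big)\equiv(1-z)^nS_p\Big(\nu,\tfrac12;\frac z{z-1}\Big)\pmod p.\tag{5.1}$$

For $\nu=\frac14$ and $p\equiv1\pmod4$ write $p=x^2+y^2$ with $x\equiv1\pmod4$. For $\nu=\frac13$ and $p\equiv1\pmod 6$ write $p=x^2+3y^2$ with $x\equiv1\pmod3$.

**Lemma 5.1.** *Let $(\alpha,\beta)=(\nu,\frac12)$ with $\nu\in\{\frac14,\frac13\}$, and let $z\in\mathbb Q$. Suppose that $E$ has CM by $\mathbb Q(\zeta_N)$. Then there is a positive integer $\gamma$, divisible by no good prime, such that*
$$S_p(\nu,\tfrac12;z)\equiv\gamma^{(p-1)/N}\cdot2x\pmod p$$
*for all good $p\equiv1\pmod N$.*

*Proof.* By Lemma 3.1, a central element $e$ of $\operatorname{End}(J_z)\otimes\mathbb Q$ acts on all holomorphic forms by $\zeta_N$. The automorphism $y\mapsto\zeta_Ny$ of $C_z$ agrees with $e$ on $\omega_{-1}$ but not on $\omega_1$. Their difference shows that $\omega_1$ comes from an elliptic quotient $E_1$ of $J_z$.

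Since $\omega_1$ is rational, we may take $E_1$ to be defined over $\mathbb Q$. By Theorem 3.1 the sum is congruent modulo $p$ to the trace of Frobenius of $E_1$.

Up to $\mathbb Q$-isogeny, $E_1$ is $Y^2=X^3+DX$ or $Y^2=X^3+D$, where no good prime divides $D$. The classical formulas for these traces [BEW, Chapter 6] have the stated shape. We can make $\gamma$ positive because $-4=(1+i)^4$ and $-27=(\sqrt{-3})^6$. ∎

Finitely many primes therefore determine $\gamma$. In the next table each triple is $(p,\ S_p\bmod p,\ 2x)$.

| $\nu$ | $z$ | bad primes | values | $\gamma$ |
|---|---|---|---|---|
| $\frac14$ | $-\frac13$ | $2,3$ | $(5,2,2),\ (13,6,-6)$ | $36$ |
| $\frac14$ | $\frac1{81}$ | $2,3,5$ | $(13,6,-6),\ (17,2,2),\ (41,10,10)$ | $4$ |
| $\frac13$ | $-3$ | $2,3$ | $(7,-4,-4),\ (13,2,2)$ | $1$ |
| $\frac13$ | $\frac15$ | $2,3,5$ | $(7,4,-4),\ (13,-2,2),\ (31,-4,-4)$ | $125$ |
| $\frac13$ | $-\frac1{27}$ | $2,3,7$ | $(13,2,2),\ (19,8,8),\ (31,-4,-4)$ | $1$ |

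For each row, form the matrix of discrete logarithms modulo $N$ of the bad primes at the test primes. For suitable primitive roots the five matrices are
$$\begin{pmatrix}1&3\\1&0\end{pmatrix},\ \begin{pmatrix}1&0&1\\2&1&1\\2&1&2\end{pmatrix},\ \begin{pmatrix}2&1\\1&4\end{pmatrix},\ \begin{pmatrix}2&1&5\\1&4&3\\0&1&2\end{pmatrix},\ \begin{pmatrix}1&4&5\\1&1&0\\0&1&4\end{pmatrix}.$$
They are invertible modulo $N$. So in each row the listed $\gamma$ is the only possibility up to $N$th powers.

**Theorem 5.1.** *Let $(z,\gamma)=(\frac14,27)$, $(-\frac13,36)$, $(\frac1{81},4)$ or $(-\frac1{80},\frac1{20})$. Let $p=x^2+y^2$ be good, with $x\equiv1\pmod4$. Let $c$ be the number among $\pm x,\pm y$ with $c\equiv\gamma^{(p-1)/4}x\pmod p$. Then*
$$S_p(\tfrac14,\tfrac12;z)\equiv2c-\frac p{2c}\pmod{p^2}.$$
*Moreover $S_p(\frac14,\frac12;\frac14)\equiv0\pmod{p^2}$ for good $p\equiv3\pmod4$. Hence Conjectures 4.1 and 4.3 hold, and Conjecture 4.2 holds with $\left(\frac p3\right)$ in place of $(-1)^{(p-1)/4}$.*

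*Proof.* Modulo $p$, the first assertion follows from the table and (5.1). Theorem 3.3(ii) lifts it.

For the second assertion let $z=\frac14$. The algebra $L$ is generated by the automorphism $y\mapsto iy$ and the centre of the endomorphism algebra. Both are defined over $\mathbb Q(i)$, so (3.1) holds for all good $p\equiv3\pmod4$.

It remains to show that $\lambda_{-1}=0$, that is, that $\theta\omega_{-1}$ has type $(0,1)$. This is equivalent to $\theta\log\|\omega_{-1}\|^2=0$ for the Hodge norm.

Let $G=F(\frac18,\frac38;w)$ with $w=z^2/(4z-4)$. Then $F(\frac34,\frac12;z)=(1-z)^{-3/8}G$. In the modular parametrization we have $q\,dw/dq=w\sqrt{1-w}\,G^2$, where $q=e^{2\pi i\tau}$. The monodromy-invariant Hermitian form is unique up to a scalar, so $\|\omega_{-1}\|^2$ is a constant times $|1-z|^{-3/4}|G|^2\operatorname{Im}\tau$.

At $z=\frac14$ we have $w=-\frac1{48}$, $\theta w/w=\frac73$ and $\operatorname{Im}\tau=\frac32$. Therefore
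$$24G^2\,\theta\log\|\omega_{-1}\|^2=3G^2+28w\frac{dG^2}{dw}-\frac{16}{\pi\sqrt3}.$$
By Clausen's formula, the vanishing of the right side is Ramanujan's identity [R]
$$\sum_{k\ge0}(28k+3)\frac{(\frac14)_k(\frac12)_k(\frac34)_k}{k!^3}\Big(-\frac1{48}\Big)^k=\frac{16}{\pi\sqrt3}.\qquad∎$$

**Theorem 5.2.** *Let $p=x^2+3y^2$ with $x\equiv1\pmod3$, and write $S(z)=S_p(\frac13,\frac12;z)$. Whenever $p$ is good for the sum concerned,*
$$S(-3)\equiv S(-\tfrac1{27})\equiv\Big(\frac p5\Big)S(\tfrac15)\equiv\Big(\frac{-1}p\Big)S(2)\equiv2x-\frac p{2x}\pmod{p^2}$$
*and*
$$\Big(\frac p5\Big)S(-\tfrac14)\equiv\begin{cases}2x-\frac p{2x}\pmod{p^2}&\text{if }5\mid xy,\\ -\left(x+3y-\frac p{x+3y}\right)\pmod{p^2}&\text{if }x/y\equiv-1,-2\pmod5.\end{cases}$$
*Hence Conjecture 4.13 holds, and Conjecture 4.14 holds with the sign of its second line reversed.*

*Proof.* By Theorem 3.3(ii) and the identity $4p=(x+3y)^2+3(x-y)^2$, we may work modulo $p$. The table covers $z=-3,-\frac1{27},\frac15$.

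By (5.1) and (4.1), $S(2)\equiv\left(\frac{-1}p\right)S_p(\frac16,\frac13;1)$. The last sum is congruent to $2x$ by [S1, Theorem 4.3].

By (5.1), $S(-\frac14)\equiv10^{(p-1)/3}S(\frac15)$. Put $\varpi=x-y\sqrt{-3}$ and $\zeta=(-1+\sqrt{-3})/2$. Since $\varpi\equiv1\pmod2$, cubic reciprocity gives $(10/\varpi)_3\equiv\varpi^8\pmod5$. This symbol is $1$ if $5\mid xy$, and it is $\zeta$ if $x/y\equiv-1,-2\pmod5$. Finally, $2x\zeta\equiv-(x+3y)\pmod\varpi$. ∎

**Theorem 5.3.** *If $p=x^2+2y^2$ with $x\equiv1\pmod4$, then*
$$S_p(\tfrac14,\tfrac12;2)\equiv2x-\frac p{2x}\pmod{p^2}.$$
*Hence Conjecture 4.4 holds.*

*Proof.* Here $n=\langle-\frac14\rangle_p$ is even. By (5.1),
$$S_p(\tfrac14,\tfrac12;2)\equiv2^{-n}\binom n{n/2}\equiv(-1)^{n/2}\binom{(p-1)/2}{n/2}\pmod p.\tag{5.2}$$
The congruences of Stern and Eisenstein [BEW, Chapters 9 and 12] state that, modulo $p$,
$$\binom{4m}m\equiv(-1)^m2x\quad(p=8m+1),\qquad\binom{4m+1}m\equiv(-1)^{m+1}2x\quad(p=8m+3).$$
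In these two cases $n/2=m$ and $n/2=3m+1$. So (5.2) is congruent to $2x$, and Theorem 3.3(ii) applies. ∎

**Remark 5.1.** The corrections are necessary. For $p=13$, both sums in Conjecture 4.2 are congruent to $6$. For $p=7$, the sum in Conjecture 4.14 is congruent to $1$ and not to $-1$.

The restriction to good primes is also necessary. We have $S_7(\frac13,\frac12;-\frac1{27})\equiv3\pmod{49}$, whereas $2x-\frac p{2x}\equiv10\pmod{49}$.

## 6. Congruences for $\sum_{k=0}^{p-1}\binom{-\nu}k^2z^k\pmod{p^2}$

In this section $T(z)=S_p(\frac14,\frac14;z)$ and $n=\langle-\frac14\rangle_p$.

**Theorem 6.1.** *Conjectures 5.1–5.4 hold. That is, for good $p$ the following congruences hold modulo $p^2$.*

(i) *If $4p=x^2+27y^2$ with $x\equiv2\pmod3$, then $S_p(\frac13,\frac13;9)\equiv x-\frac px$.*

(ii) *If $p=x^2+y^2$ with $x\equiv1\pmod4$, then $T(-8)\equiv\left(\frac2p\right)\left(2x-\frac p{2x}\right)$ and*
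$$T(-\tfrac18)\equiv\begin{cases}(-1)^{y/4}\left(2x-\frac p{2x}\right)&\text{if }4\mid y,\\ (-1)^{(y-2)/4}\left(2y-\frac p{2y}\right)&\text{otherwise.}\end{cases}$$

(iii) *If $p=x^2+3y^2$, then $S_p(\frac14,\frac12;-8)\equiv T(4)$, and*
$$\Big(\frac2p\Big)T(4)\equiv\begin{cases}T(\frac14)\equiv2x-\frac p{2x}&\text{if }x\equiv1\pmod4,\\ 2T(\frac14)\equiv6y-\frac p{2y}&\text{if }y\equiv1\pmod4.\end{cases}$$

(iv) *If $p=x^2+7y^2$, then*
$$\Big(\frac2p\Big)T(64)\equiv\begin{cases}T(\frac1{64})\equiv2x-\frac p{2x}&\text{if }x\equiv1\pmod4,\\ 8T(\frac1{64})\equiv42y-\frac{3p}{2y}&\text{if }y\equiv1\pmod4.\end{cases}$$

*Proof.* Apart from the statement on $S_p(\frac14,\frac12;-8)$, these congruences hold modulo $p$ by [S1, Theorems 5.3–5.6].

For that sum we use (5.1) and the congruence $T(z)\equiv(1-z)^nP_n\big(\frac{1+z}{1-z}\big)$. They give
$$S_p(\tfrac14,\tfrac12;-8)\equiv3^nP_n(\tfrac53)\equiv T(4)\pmod p.$$

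Now apply Theorem 3.3(ii). When $p\equiv1\pmod N$ we take $d_1=1$ and $r=\pm1$. When $p\equiv3\pmod4$ in (iii) and (iv), we use the representation $4p=d_1(2y)^2+(2x)^2$ with the following data:
$$\begin{array}{c|ccccc}&T(4)&S_p(\frac14,\frac12;-8)&T(\frac14)&T(64)&T(\frac1{64})\\ \hline \kappa^2&3&3&\frac34&63&\frac{63}{64}\\ (d_1,|r|)&(3,1)&(3,1)&(3,\frac12)&(7,3)&(7,\frac38)\end{array}$$
The vanishing assertions in these conjectures are covered by Corollary 3.1. ∎

**Theorem 6.2.** *Let $p=x^2+2y^2$ with $x\equiv1\pmod4$. Then*
$$T(-1)\equiv\begin{cases}(-1)^{y/2}\left(2x-\frac p{2x}\right)\pmod{p^2}&\text{if }p\equiv1\pmod8,\\ (-1)^{(y-1)/2}\left(4y-\frac p{2y}\right)\pmod{p^2}&\text{if }p\equiv3\pmod8.\end{cases}$$

*Proof.* By (5.2), Theorem 5.3 and the congruence $-2\equiv(x/y)^2$,
$$T(-1)\equiv(-1)^{n/2}\binom n{n/2}\equiv(-1)^{n/2}(x/y)^{2n}\cdot2x\pmod p.$$
If $y$ is odd, we may take $y\equiv1\pmod4$. Quadratic reciprocity gives $\left(\frac xp\right)=(-1)^{(x^2-1)/8}$ and $\left(\frac yp\right)=1$.

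For $p=8m+1$ we have $2n=(p-1)/2$ and $m=(x^2-1)/8+y^2/4$. So $T(-1)\equiv(-1)^{y/2}2x$.

For $p=8m+3$ we have $2n=1+3(p-1)/2$ and $m\equiv(x^2-1)/8\pmod2$. So $T(-1)\equiv-2x^2/y\equiv4y$.

Theorem 3.3(ii) lifts both congruences, with $d_1=1$ and $d_1=2$ respectively. ∎

**Remark 6.1.** Theorem 6.2 corrects the first line of Conjecture 5.5, where the sign is $(-1)^{(x+1)/2}$. That line fails for $p=41$, since then $T(-1)\equiv-6\pmod{41}$.
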